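# A short reduction to a parallelism for uniformly Levi degenerate CR manifolds of dimension 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a 5-dimensional, 2-nondegenerate CR manifold of hypersurface type and constant Levi rank one has a canonical principal bundle with an absolute parallelism. Darboux's theorem provides a flat form on this bundle near each fiber. The canonical form differs from it by a symmetric cubic tensor in three variables, whose ten components are given by an explicit recursion. Vanishing curvature characterizes the tube over the light cone. The structure group has dimension five, and this cannot be lowered. The dimensions one and two in Ebenfelt's original statement are therefore incorrect for the CR equivalence problem. We recover them when an additional datum is fixed.

## 0. Introduction

### 0.1. A brief history

Cartan [C], Tanaka [T] and Chern–Moser [CM] solved the equivalence problem for Levi nondegenerate hypersurfaces by *reducing the CR structure to a parallelism*. This means attaching to each manifold a bundle with a global coframe, so that CR diffeomorphisms correspond to coframe preserving diffeomorphisms of the bundles.

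Let $\mathcal C$ be the class of smooth 5-dimensional CR manifolds of hypersurface type that are 2-nondegenerate and have Levi rank one at every point. Its basic member is the tube over the light cone,
$$\Gamma_{\mathbb C}=\{Z\in\mathbb C^3:(\operatorname{Re}Z_1)^2+(\operatorname{Re}Z_2)^2=(\operatorname{Re}Z_3)^2\neq0\}.$$
The main theorem of Ebenfelt [E1, Theorem 1] asserts that, near a point $p_0$, each $M\in\mathcal C$ is reduced to a parallelism on a principal bundle. It also asserts that the structure group has dimension two if a certain function $\hat k$ satisfies $|\hat k(p_0)|=2$, and dimension one otherwise.

**The assertion about dimensions is false as stated.** It implies that stability groups have dimension at most two [E1, Corollary 3]. The stability group of $\Gamma_{\mathbb C}$ has dimension five, as is known from [KZ] and [FK] and is proved again in §4. The construction of [E1] is canonical only for a restricted class of mappings; see the correction [E2] and the introductions of [IZ] and [MS].

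The reduction for arbitrary CR mappings was obtained in three ways. Isaev–Zaitsev [IZ] differentiate and normalize structure equations step by step. Medori–Spiro [MS] build a tower of bundles in the manner of Tanaka. Pocchiola [P] and Foo–Merker [FM] carry out Cartan's method explicitly. Higher dimensions are treated in [PZ] and [SZ], and normal forms in [KK] and [FMT].

### 0.2. The main results

We prove the reduction in full generality, with the correct structure group. Objects attached to a second manifold $M'$ carry a prime.

**Theorem 1.** *There is a connected 5-dimensional subgroup $H\subset Sp(4,\mathbb R)$ with the following property. Each $M\in\mathcal C$ has a principal $H$-bundle $\pi:P\to M$ and an $\mathfrak{sp}(4,\mathbb R)$-valued 1-form $\omega$ on $P$, which is an isomorphism on every tangent space, such that:*

(i) *every CR diffeomorphism $f:M\to M'$ lifts to a diffeomorphism $F:P\to P'$ with $F^*\omega'=\omega$;*

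(ii) *every diffeomorphism $F:P\to P'$ with $F^*\omega'=\omega$ covers a CR diffeomorphism $M\to M'$.*

*The construction commutes with restriction to open subsets of $M$, and it is real-analytic if $M$ is.*

If $M$ has Levi rank one near $p_0$ and is 2-nondegenerate at $p_0$, as in [E1], then a neighborhood of $p_0$ belongs to $\mathcal C$, so the theorem applies.

**Theorem 2.** *The germ $(M,p_0)$ is CR equivalent to a germ of $\Gamma_{\mathbb C}$ if and only if $\Omega=d\omega+\omega\wedge\omega$ vanishes over a neighborhood of $p_0$.*

**Corollary 3.** *The germs at $p_0$ of infinitesimal CR automorphisms of $M\in\mathcal C$ form a Lie algebra of dimension at most $10$. Those vanishing at $p_0$ form a subalgebra of dimension at most $5$. Both bounds are attained by $\Gamma_{\mathbb C}$.*

The dimensions given in [E1] become correct if one adds a datum that is fixed implicitly in [E1, §2]. By a *phase* on $M$ we mean a choice of the form $\eta^1$ in (1.1) below, up to positive factors and multiples of $\eta^3$. The function $\hat k$ depends on this choice.

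**Theorem 4.** *Let $M\in\mathcal C$ be given a phase. Near $p_0$ there is a principal bundle with a parallelism for which (i) and (ii) hold, for germs at the base points of phase preserving CR diffeomorphisms. Its group has dimension two if $|\hat k(p_0)|=2$ and dimension one otherwise.*

### 0.3. The method

Theorems 1 and 2 and Corollary 3 are known from [IZ] and [MS]; our contribution is the proof. The bundle $P$ is that of [IZ], which follows [CM]. As there, $\omega$ is singled out by the vanishing of some curvature coefficients.

The new step is to begin with a *flat* form on $P$, obtained from Darboux coordinates. Relative to it, the CR structure is a single complex function, and the candidates for $\omega$ are symmetric cubic tensors. One curvature formula, (3.3), then gives the whole normalization. No tower of prolongations and no Bianchi identities are needed.

Several ingredients come from elsewhere. That torsion free symplectic connections differ by symmetric cubic tensors is classical; see [GRS]. Condition (c) in §3 imitates the extension of a partial connection on a contact 3-manifold [EG, Corollary 3.6], and the normalization of Fox's ambient connection [F]. The contact leaf space of the Levi foliation is central in [SZ], and its relation to contact projective geometry is studied in [MN]. No result of these papers is used below. Like [E1] and [IZ], and unlike [MS], we do not claim that $\omega$ is a Cartan connection.

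Notation is fixed in §1, and Theorem 1 is proved in §§2–3. The tube is treated in §4 and Theorem 4 in §5.

## 1. Preliminaries

Let $M\in\mathcal C$, and let $T'M\subset\mathbb CT^*M$ be the annihilator of the CR vectors. It has local frames $\eta^1,\eta^2,\eta^3$ with $\eta^3$ real. By formal integrability, each $d\eta^j$ lies in the ideal generated by $T'M$. Since the Levi form has rank one, the frame can be chosen so that
$$d\eta^3=2i\,\eta^1\wedge\bar\eta^1+2\phi\wedge\eta^3,\qquad \phi\text{ real}.\tag{1.1}$$
This determines $\eta^3$ up to a positive factor. Integrability also gives
$$d\eta^1\equiv\eta^2\wedge(\kappa_1\bar\eta^1+\kappa_2\bar\eta^2)\quad\bmod\ \eta^1,\eta^3.\tag{1.2}$$
By definition, 2-nondegeneracy means that $T'M$ is spanned by $\eta^3$ and its first and second Lie derivatives along CR vector fields (see [BER, Chapter XI]). By (1.1) and (1.2), this says that $(\kappa_1,\kappa_2)\neq(0,0)$.

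Let $V$ be a 4-dimensional real symplectic vector space, and let $G=Sp(V)$, with Lie algebra $\mathfrak g$. Choose a basis of $V_{\mathbb C}$ with $e_0,e_3$ real, $e_2=\bar e_1$, and
$$\langle e_0,e_3\rangle=1,\qquad\langle e_1,e_2\rangle=i,$$
the other pairings $\langle e_a,e_b\rangle$, $a<b$, being zero. We write $x=x^ae_a$, summing over repeated upper and lower indices. A bar on an index interchanges $1$ and $2$.

We identify $A\in\mathfrak g_{\mathbb C}$ with the symmetric bilinear form $A(x,y)=\langle Ax,y\rangle$, whose entries are $A_{ab}=A(e_a,e_b)$. Then
$$[A,B](x,y)=-B(Ax,y)-B(x,Ay).\tag{1.3}$$
Define $K,E_1,E_2\in\mathfrak g_{\mathbb C}$ by
$$Ke_2=e_1;\qquad E_1e_0=e_1,\quad E_1e_2=-ie_3;\qquad E_2e_0=e_2,\quad E_2e_1=ie_3,$$
all other basis vectors being sent to zero. Note that $E_2=\bar E_1$.

Let $\Lambda$ be the complex Lagrangian plane spanned by $e_0,e_2$, and put
$$H=\{h\in G:\ h\Lambda=\Lambda,\ he_0\in\mathbb R_+e_0\}.$$
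Then $H=(\mathbb R_+\times U(1))\ltimes N$, where $\mathbb R_+\times U(1)$ acts diagonally and $N$ consists of the maps $n$ with
$$ne_0=e_0,\quad ne_2=e_2+\bar\lambda e_0,\quad ne_3=e_3-i\bar\lambda e_1+i\lambda e_2+\sigma e_0\qquad(\lambda\in\mathbb C,\ \sigma\in\mathbb R).\tag{1.4}$$
So $H$ is connected and has dimension five.

The *level* of a string of indices is the number of them equal to $3$. Let $\mathfrak n_m$ consist of those $A\in\mathfrak g_{\mathbb C}$ with $Ae_0=0$ whose entries of level less than $m$ vanish. Thus $\mathfrak n_1$ is the complexified Lie algebra of $N$, $\mathfrak n_2$ is its center, and $\mathfrak n_3=0$. Applying both sides to the basis, one sees that
$$[\mathfrak n_1,K]\subset\mathfrak n_1,\qquad[\mathfrak n_2,\mathfrak n_0]=0,\qquad[\mathfrak n_2,E_j]\subset\mathfrak n_1\quad(j=1,2).\tag{1.5}$$

## 2. A principal bundle and its admissible forms

Let $S\to M$ be the ray bundle of positive multiples of $\eta^3$. Denote its tautological 1-form by $\alpha$, and fiber multiplication by $r>0$ by $m_r$. Pullbacks are denoted by the same symbol as the original form. A covector has *type $(1,0)$* if it is the pullback of an element of $T'M$.

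An *adapted coframe* at $s\in S$ is a real linear map $\theta=\theta^ae_a:T_sS\to V$ such that
$$\langle e_0,\theta\rangle=\theta^3=\alpha,\qquad d\alpha(v,w)=2\langle\theta(v),\theta(w)\rangle,\qquad\theta^1\text{ has type }(1,0).\tag{2.1}$$
Let $P$ be the set of such pairs $(s,\theta)$. Writing $s=t^2\eta^3$ with $t>0$, we see from (1.1) that
$$\theta^0=dt/t+\phi,\qquad\theta^1=t\eta^1,\qquad\theta^2=t\bar\eta^1,\qquad\theta^3=t^2\eta^3$$
is adapted. In particular, $d\alpha$ has rank four.

Any linear map satisfying the first two conditions of (2.1) is therefore onto $V$ and has the same kernel as $d\alpha$. Hence it equals $h^{-1}\theta$ for a unique $h\in G$, and $he_0=e_0$. The third condition says that $\langle\theta,he_2\rangle$ has type $(1,0)$, that is, $he_2\in\Lambda$. It follows that the action
$$(s,\theta)\,h=\bigl(t^2s,\ t\,h^{-1}\theta\circ(m_{t^{-2}})_*\bigr),\qquad\text{where }he_0=te_0,\tag{2.2}$$
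makes $\pi:P\to M$ a principal $H$-bundle. We write $R_h$ for this action, $\theta$ for the tautological $V$-valued form on $P$, and $\mathcal T=\pi^*T'M$.

**Lemma 2.3.** *Each point of $M$ has a neighborhood $U$ with a smooth map $g:\pi^{-1}(U)\to G$ such that $g(uh)=g(u)h$ for $h\in H$, and $\varpi=g^{-1}dg$ satisfies $\varpi e_0=\theta$.*

*Proof.* By (1.1), $\eta^3\wedge d\eta^3\neq0$ and $\eta^3\wedge(d\eta^3)^2=0$. The Pfaff–Darboux theorem [BCG, Chapter II, §3] says that such a form is locally $\rho\,(dy+x\,dq-q\,dx)$ for real functions $\rho>0$, $x$, $q$, $y$. Take a real basis $\epsilon_1,\epsilon_2$ of the span of $e_1,e_2$ with $\langle\epsilon_1,\epsilon_2\rangle=1$, and put
$$z(t^2\eta^3)=t\sqrt\rho\,(e_0+x\epsilon_1+q\epsilon_2+ye_3).$$
Then $\alpha=\langle z,dz\rangle$, so $d\alpha(v,w)=2\langle dz(v),dz(w)\rangle$. As above, $dz$ is onto $V$ and has the same kernel as $d\alpha$. For each $(s,\theta)\in P$ there is thus a unique $g\in G$ with $dz_s=g\theta$.

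From $\langle z,dz\rangle=\langle e_0,\theta\rangle=\langle ge_0,dz\rangle$ we get $ge_0=z$. Hence $\varpi e_0=g^{-1}dz=\theta$. Equivariance follows from (2.2) and $z(t^2s)=tz(s)$. ∎

Call a $\mathfrak g$-valued 1-form $\omega$ on $\pi^{-1}(U)$ *admissible* if
$$\omega e_0=\theta,\qquad d\theta+\omega\wedge\theta=0.\tag{2.4}$$
Its curvature $\Omega=d\omega+\omega\wedge\omega$ then satisfies $\Omega e_0=0$. The form $\varpi$ is admissible and has zero curvature.

**Lemma 2.5.** *The admissible forms on $\pi^{-1}(U)$ are exactly the forms*
$$\omega_{ab}=\varpi_{ab}+c_{abk}\theta^k,\tag{2.6}$$
*where the smooth functions $c_{abk}$ are symmetric in all three indices, vanish when an index is $0$, and satisfy $\overline{c_{abk}}=c_{\bar a\bar b\bar k}$.*

*Proof.* For the real form $\gamma=\omega-\varpi$, the conditions (2.4) read $\gamma_{0b}=0$ and $\gamma_{ab}\wedge\theta^b=0$. By Cartan's lemma, the latter means that $\gamma_{ab}=c_{abk}\theta^k$ with $c_{abk}=c_{akb}$. Finally, $\gamma_{ab}=\gamma_{ba}$. ∎

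We let $C_k$ be the $\mathfrak n_0$-valued function with entries $c_{abk}$, and put $C(x)=x^kC_k$. Thus $\omega=\varpi+C(\theta)$.

**Lemma 2.7.** *Let $\omega$ be admissible. There is a unique function $\chi$ such that $\omega_{22}+\chi\theta^2$ has type $(1,0)$. This form, together with $\theta^1$ and $\theta^3$, is a frame of $\mathcal T$. Moreover, $\omega$ is an isomorphism on every tangent space.*

*Proof.* We have $\theta^1=\nu\eta^1+\nu'\eta^3$ with $\nu\neq0$, and $\theta^3$ is a nonzero multiple of $\eta^3$. Computing $d\theta^1$ once from (2.4) and once from (1.2) gives
$$i\,\omega_{22}\wedge\theta^2\equiv\nu\,\eta^2\wedge(\kappa_1\bar\eta^1+\kappa_2\bar\eta^2)\quad\bmod\ \theta^1,\theta^3.$$
Taking the wedge product with $\theta^2\equiv\bar\nu\bar\eta^1$ shows that $\kappa_2=0$. So $\kappa_1\neq0$, and $\omega_{22}$ is a nonzero multiple of $\eta^2$ modulo $\theta^1,\theta^2,\theta^3$. Since $\theta^2\notin\mathcal T$, the first two assertions follow.

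Suppose that $\omega(v)=0$ for a real vector $v$. Then $\theta(v)=0$, so $v$ annihilates $\mathcal T$ and is tangent to a fiber of $\pi$. By (2.6), $\varpi(v)=0$. Since $g$ is equivariant, $\varpi$ is injective on the tangent spaces of the fibers, so $v=0$. Finally, $\dim P=10=\dim\mathfrak g$. ∎

## 3. The normalization

For an admissible $\omega$ and $A\in\mathfrak g_{\mathbb C}$, let $A^\omega$ be the complex vector field with $\omega(A^\omega)=A$.

**Definition 3.1.** An admissible form $\omega$ is *normal* if

(a) $\omega_{22}$ has type $(1,0)$;

(b) $\Omega_{22}(K^\omega,E_2^\omega)=0$;

(c) $\Omega(E_1^\omega,E_2^\omega)=0$.

**Proposition 3.2.** *If $U$ is as in Lemma 2.3, there is exactly one normal form on $\pi^{-1}(U)$.*

*Proof.* Write $\hat A=A^\varpi$, and use this notation pointwise when $A$ is a function. Since $\varpi$ is flat, $[\hat A,\hat B]=\widehat{[A,B]}$ for constant $A,B$. For $A\in\mathfrak n_1$, the fields $\hat A$ are the complexified generators of the action of $N$.

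Let $\omega=\varpi+C(\theta)$. Fix $A,B\in\mathfrak g_{\mathbb C}$ and put $x=Ae_0$, $y=Be_0$. Then $\varpi(A^\omega)=A-C(x)$, and $d\theta(A^\omega,B^\omega)=Bx-Ay$ by (2.4). Evaluating $\Omega=d(C(\theta))+\omega\wedge\omega-\varpi\wedge\varpi$ gives
$$\begin{aligned}\Omega(A^\omega,B^\omega)={}&A^\omega C(y)-B^\omega C(x)-C(Ay-Bx)\\&+[A,C(y)]-[B,C(x)]-[C(x),C(y)].\end{aligned}\tag{3.3}$$

*Step 1: conditions (a) and (b).* Let $\chi$ be the function that Lemma 2.7 attaches to $\varpi$. Condition (a) says that $c_{222}=\chi$. By (3.3),
$$\Omega(K^\omega,E_2^\omega)=\hat KC_2-C_1+[K,C_2].$$
By (1.3), the $22$-entry of this is $\hat Kc_{222}-3c_{122}$. So (a) and (b) are equivalent to
$$c_{222}=\chi,\qquad c_{122}=\tfrac13\hat K\chi.\tag{3.4}$$
These equations and their conjugates prescribe all components of level $0$.

*Step 2: condition (c).* Put $L=E_1^\omega=\hat E_1-\hat C_1$, so that $\bar L=E_2^\omega$. By (3.3),
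$$\Omega(L,\bar L)=LC_2-\bar LC_1+2iC_3+[E_1,C_2]-[E_2,C_1]-[C_1,C_2].$$
The entries with an index $0$ vanish automatically, since $\Omega e_0=0$. Let $a,b\in\{1,2,3\}$, and let $m$ be the level of $ab$. By (1.3), each of the indices $a,b$ that equals $2$ contributes $ic_{ab3}$ to $[E_1,C_2]_{ab}$. Each that equals $1$ contributes $ic_{ab3}$ to $-[E_2,C_1]_{ab}$. There are $2-m$ such indices in all. So (c) is equivalent to
$$(4-m)\,c_{ab3}=i\bigl(Lc_{ab2}-\bar Lc_{ab1}-[C_1,C_2]_{ab}\bigr),\qquad m=0,1,2.\tag{3.5}$$

*Step 3: the system (3.5) is a recursion.* For a given $m$, the left sides run through the components of level $m+1$, each once. Consider the statement

$(*)_m$ $\quad$ the components of level $m$ are annihilated by $\hat A$ for all $A\in\mathfrak n_{m+1}$.

If $(*)_m$ holds, the right side of (3.5) involves only components of level at most $m$. Indeed, $c_{ab1}$ and $c_{ab2}$ have level $m$, so their derivatives along $L$ and $\bar L$ depend on $C_1,C_2$ only modulo $\mathfrak n_{m+1}$. Also, $C_1e_a$ lies in the span of $e_0,e_1,e_2$. So by (1.3), $[C_1,C_2]_{ab}$ is quadratic in the $c_{jka}$ and $c_{jkb}$ with $j,k\in\{1,2\}$, and these have level at most $m$.

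We check $(*)_0$ for the components (3.4). For $n\in N$ we have $R_n^*\varpi=n^{-1}\varpi n$ and $R_n^*\theta=n^{-1}\theta$. By (1.4), $R_n^*$ fixes $\varpi_{22}$ and $\theta^2$ modulo $\theta^1,\theta^3$. It also preserves $\mathcal T$. The uniqueness of $\chi$ gives $\chi\circ R_n=\chi$. Since $[\mathfrak n_1,K]\subset\mathfrak n_1$, the function $\hat K\chi$ is annihilated by $\mathfrak n_1$ as well.

The components of level $1$ are now determined by (3.5). They are polynomials in functions $w$ and $\hat Aw$, where $w$ is a component of level $0$ and $A\in\{E_1,E_2\}\cup\mathfrak n_0$. For $Y\in\mathfrak n_2$, it follows from (1.5) and $(*)_0$ that
$$\hat Yw=0,\qquad\hat Y\hat Aw=\hat A\hat Yw+\widehat{[Y,A]}\,w=0.$$
This proves $(*)_1$, so the components of level $2$ are determined. The statement $(*)_2$ is trivial, so $c_{333}$ is determined too.

Conjugation takes the right side of (3.5) for $ab$ to the right side for $\bar a\bar b$. Hence the reality condition of Lemma 2.5 holds at each stage. The system (3.4), (3.5) thus has exactly one solution. ∎

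*Proof of Theorem 1.* Definition 3.1 does not refer to $\varpi$. By uniqueness, the local normal forms agree on overlaps and define a form $\omega$ on $P$. It is a parallelism by Lemma 2.7. All steps can be carried out in the real-analytic category if $M$ is real-analytic.

A CR diffeomorphism $f$ maps adapted coframes to adapted coframes. So it lifts to a map $F$ with $F^*\theta'=\theta$ and $F^*\mathcal T'=\mathcal T$. Then $F^*\omega'$ is normal, and hence equals $\omega$. This proves (i).

By (a) and Lemma 2.7, $\mathcal T$ is spanned by
$$\omega_{00}=-\theta^3,\qquad\omega_{02}=i\theta^1,\qquad\omega_{22}.$$
So $F^*\omega'=\omega$ implies $F^*\mathcal T'=\mathcal T$. The real vectors annihilating $\mathcal T$ are those tangent to the fibers, and the fibers are connected. Therefore $F$ covers a diffeomorphism $f$ with $f^*T'M'=T'M$. This proves (ii). ∎

The last argument also shows that a diffeomorphism between open subsets of $P$ and $P'$ that preserves the parallelisms locally covers a CR diffeomorphism.

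## 4. The tube over the light cone

The two components of $\Gamma_{\mathbb C}$ are interchanged by $Z\mapsto-Z$. The linear map
$$Z\mapsto W=i\begin{pmatrix}Z_3+Z_1&Z_2\\Z_2&Z_3-Z_1\end{pmatrix}$$
identifies one of them with the set $\Gamma$ of complex symmetric matrices whose imaginary part is positive semidefinite of rank one.

Take $V=\mathbb R^2\times\mathbb R^2$ with $\langle(x,\xi),(x',\xi')\rangle=x\cdot\xi'-\xi\cdot x'$. Let $\Lambda_W=\{(y,Wy):y\in\mathbb C^2\}$, a complex Lagrangian plane. For smoothly varying vectors $v=(y,Wy)$ and $v'=(y',Wy')$ we have
$$i\langle v,\bar v\rangle=2\,y\cdot(\operatorname{Im}W)\bar y,\qquad\langle v',dv\rangle=y'\cdot dW\,y.\tag{4.1}$$
The last form has type $(1,0)$.

**Lemma 4.2.** *The normal form of $\Gamma$ has zero curvature.*

*Proof.* Locally choose a smooth real vector $x\neq0$ in the kernel of $\operatorname{Im}W$, and put $z=t(x,Wx)\in V$ for $t>0$. Then $\langle z,dz\rangle=t^2\eta^3$, where $\eta^3=x\cdot dW\,x$ is real, nonzero and of type $(1,0)$.

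By (4.1), there is $v\in\Lambda_W$ with $i\langle v,\bar v\rangle=1$. The vectors $z,\bar v,v$ have the same pairings as $e_0,e_1,e_2$. So there is $g\in G$ with $ge_0=z$ and $ge_2=v$. By (4.1), $g^{-1}dz$ satisfies (2.1). In particular, $\eta^3$ has the sign required in (1.1), and this $z$ may be used in the proof of Lemma 2.3.

The resulting map $g$ satisfies $g\Lambda=\Lambda_W$ at the coframes just constructed, and hence, by equivariance, on the whole fiber over $W$. Therefore $\varpi_{22}=\langle d(ge_2),ge_2\rangle$ has type $(1,0)$ by (4.1). So $\varpi$ satisfies (a). Being flat, it also satisfies (b) and (c). Hence $\omega=\varpi$. ∎

*Proof of Theorem 2.* Necessity follows from Lemma 4.2 and Theorem 1. For the converse, recall that a $\mathfrak g$-valued 1-form with zero curvature is locally $g^{-1}dg$ for some map $g$ into $G$ [S, Chapter 3, §6]. If the form is a parallelism, $g$ is a local diffeomorphism. Thus, if $\Omega=0$, the parallelisms of $M$ and $\Gamma$ are locally isomorphic near any two given points of their bundles. The remark at the end of §3 gives the required CR diffeomorphism. ∎

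*Proof of Corollary 3.* Fix $u\in\pi^{-1}(p_0)$. An infinitesimal automorphism lifts to a vector field that preserves $\omega$. The lift commutes with all the fields $A^\omega$, so its germ is determined by its value at $u$. This value is vertical if the original field vanishes at $p_0$. The two bounds follow.

The group $G$ acts holomorphically on the manifold of complex Lagrangian planes, on which $W$ is a chart. It preserves the Hermitian form $i\langle v,\bar v\rangle$. By (4.1), its infinitesimal generators are tangent to $\Gamma$. The resulting action of $\mathfrak g$ on any germ of $\Gamma$ is nonzero, since it contains the real translations of $W$. It is therefore faithful, because $\mathfrak g$ is simple. So the algebra of $\Gamma$ has dimension $10$, and its isotropy subalgebra has dimension at least $10-5=5$. ∎

In particular, the bound $2$ of [E1, Corollary 3] fails for $\Gamma_{\mathbb C}$, and so does the assertion about dimensions from which it was deduced.

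## 5. Concluding remarks; the restricted equivalence problem

We finish by deducing Theorem 4 from the construction above.

*Proof of Theorem 4.* Let $Q_1\subset P$ consist of the coframes for which $\theta^1$ is a positive multiple of the chosen $\eta^1$ modulo $\theta^3$. It is a principal bundle with group $\mathbb R_+\ltimes N$.

For $\delta=\operatorname{diag}(t,1,1,t^{-1})$, the form $\delta(R_\delta^*\omega)\delta^{-1}$ is normal, and so equals $\omega$. Hence $R_\delta^*$ multiplies each $\omega_{ab}$ by a power of $t$, and fixes $\omega_{12}$ and $\omega_{22}$. For $n$ as in (1.4), formula (2.6) together with $(*)_0$ and $(*)_1$ gives, modulo $\theta^3$,
$$\begin{gathered}R_n^*\omega_{12}\equiv\omega_{12}+i\lambda\theta^1-i\bar\lambda\theta^2,\qquad R_n^*\omega_{22}\equiv\omega_{22}+2i\bar\lambda\theta^1,\\R_n^*\omega_{23}\equiv\omega_{23}+i\sigma\theta^1\quad\text{if }\lambda=0.\end{gathered}\tag{5.1}$$

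The real form $\omega_{12}$ vanishes on the fibers of $Q_1$. So on $Q_1$ we can write
$$\omega_{12}\equiv k\,\omega_{22}+\bar k\,\omega_{11}+i\beta\theta^1-i\bar\beta\theta^2\quad\bmod\ \theta^3.$$
By the above, $k$ is a function on $M$, and
$$\beta\circ R_\delta=\beta/t,\qquad\beta\circ R_n=\beta+\lambda-2k\bar\lambda.\tag{5.2}$$

To compare $k$ with $\hat k$, put $\tau=-\omega_{22}/2$. Then $d\theta^1\equiv2i\,\theta^2\wedge\tau$ modulo $\theta^1,\theta^3$, which is the normalization of [E1, (2.13), (2.27)]. By (2.4) and (2.6), $\Omega\equiv0$ modulo $\theta^1,\theta^2,\theta^3$. Modulo these forms we therefore have $d\tau\equiv2i\,\omega_{12}\wedge\tau\equiv-4i\bar k\,\bar\tau\wedge\tau$. So the function defined in [E1, (2.34)] is $\hat k=-4i\bar k$.

*Case 1: $|\hat k(p_0)|=2$.* Near $p_0$ write $2k=re^{2i\psi}$, with $r>0$ and $\psi(p_0)\in[0,\pi)$. For $\lambda=e^{i\psi}(x+iy)$, the shift in (5.2) is $e^{i\psi}\bigl((1-r)x+i(1+r)y\bigr)$. Let $Q_2\subset Q_1$ be defined by $\operatorname{Im}(e^{-i\psi}\beta)=0$. Each fiber of $Q_2$ is one orbit of the subgroup $\{y=0\}$ of $\mathbb R_+\ltimes N$.

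*Case 2: $|\hat k(p_0)|\neq2$.* Near $p_0$ the map $\lambda\mapsto\lambda-2k\bar\lambda$ is invertible. Put $\psi=0$, and let $Q_2\subset Q_1$ be defined by $\beta=0$. Each fiber of $Q_2$ is one orbit of the subgroup $\{\lambda=0\}$.

Let $N_0=\{\lambda=0\}\subset N$ be the center of $N$. Then $Q_2/N_0$ is a principal bundle. Its group is $\mathbb R_+\ltimes\mathbb R$, with coordinates $(t,x)$, in Case 1, and $\mathbb R_+$ in Case 2.

The $23$-entry of an element of the Lie algebra of $\mathbb R_+\ltimes N$ is its parameter $\bar\lambda$. So $\operatorname{Im}(e^{i\psi}\omega_{23})$ vanishes on the fibers of $Q_2$, and on $Q_2$ we can write
$$\operatorname{Im}(e^{i\psi}\omega_{23})\equiv\zeta\theta^1+\bar\zeta\theta^2\quad\bmod\ \theta^3,\omega_{22},\omega_{11}.$$
By (5.1), the action of $N_0$ shifts $\zeta$ by $\sigma e^{i\psi}/2$. Hence the submanifold $Q\subset Q_2$ defined by $\operatorname{Re}(e^{-i\psi}\zeta)=0$ meets each orbit of $N_0$ once, transversally. So $Q\cong Q_2/N_0$ is a principal bundle with a group of the required dimension.

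The forms $\theta^0$, $\theta^3$ and the real and imaginary parts of $\theta^1$ and $\omega_{22}$, together with $\operatorname{Re}(e^{i\psi}\omega_{23})$ in Case 1, are a coframe on $Q$. Every step is natural under phase preserving CR diffeomorphisms, which gives (i). Conversely, a diffeomorphism preserving this coframe preserves the span $\mathcal T$ of $\theta^3,\theta^1,\omega_{22}$. As in §3, it covers a CR diffeomorphism. The latter preserves the phase because $\theta^1$ is preserved. ∎

## References

Numbered statements of [E1] are cited from the 1999 arXiv version.

[BCG] R. Bryant, S. S. Chern, R. Gardner, H. Goldschmidt, P. Griffiths, *Exterior Differential Systems*, Springer, 1991.

[BER] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, *Real Submanifolds in Complex Space and Their Mappings*, Princeton Univ. Press, 1999.

[C] É. Cartan, Sur la géométrie pseudo-conforme des hypersurfaces de l'espace de deux variables complexes, *Ann. Mat. Pura Appl.* 11 (1933), 17–90.

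[CM] S. S. Chern, J. K. Moser, Real hypersurfaces in complex manifolds, *Acta Math.* 133 (1974), 219–271.

[E1] P. Ebenfelt, Uniformly Levi degenerate CR manifolds: the 5-dimensional case, *Duke Math. J.* 110 (2001), 37–80; arXiv:math/9905163.

[E2] P. Ebenfelt, Correction to "Uniformly Levi degenerate CR manifolds: the 5-dimensional case", *Duke Math. J.* 131 (2006), 589–591.

[EG] M. Eastwood, A. R. Gover, Prolongation on contact manifolds, arXiv:0910.5519.

[F] D. J. F. Fox, Contact projective structures, arXiv:math/0402332.

[FK] G. Fels, W. Kaup, CR-manifolds of dimension 5: a Lie algebra approach, *J. Reine Angew. Math.* 604 (2007), 47–71.

[FM] W. G. Foo, J. Merker, Differential $\{e\}$-structures for equivalences of 2-nondegenerate Levi rank 1 hypersurfaces $M^5\subset\mathbb C^3$, arXiv:1901.02028.

[FMT] W. G. Foo, J. Merker, T.-A. Ta, On convergent Poincaré–Moser reduction for Levi degenerate embedded 5-dimensional CR manifolds, *New York J. Math.* 28 (2022), 250–336.

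[GRS] I. Gelfand, V. Retakh, M. Shubin, Fedosov manifolds, *Adv. Math.* 136 (1998), 104–140.

[IZ] A. Isaev, D. Zaitsev, Reduction of five-dimensional uniformly Levi degenerate CR structures to absolute parallelisms, *J. Geom. Anal.* 23 (2013), 1571–1605.

[KK] M. Kolář, I. Kossovskiy, A complete normal form for everywhere Levi degenerate hypersurfaces in $\mathbb C^3$, arXiv:1905.05629.

[KZ] W. Kaup, D. Zaitsev, On local CR-transformations of Levi-degenerate group orbits in compact Hermitian symmetric spaces, *J. Eur. Math. Soc.* 8 (2006), 465–490.

[MN] J. Merker, P. Nurowski, Five-dimensional para-CR manifolds and contact projective geometry in dimension three, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 24 (2023), 551–581.

[MS] C. Medori, A. Spiro, The equivalence problem for 5-dimensional Levi degenerate CR manifolds, *Int. Math. Res. Not.* (2014), 5602–5647.

[P] S. Pocchiola, Explicit absolute parallelism for 2-nondegenerate real hypersurfaces $M^5\subset\mathbb C^3$ of constant Levi rank 1, arXiv:1312.6400.

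[PZ] C. Porter, I. Zelenko, Absolute parallelism for 2-nondegenerate CR structures via bigraded Tanaka prolongation, arXiv:1704.03999.

[S] R. W. Sharpe, *Differential Geometry: Cartan's Generalization of Klein's Erlangen Program*, Springer, 1997.

[SZ] D. Sykes, I. Zelenko, On geometry of 2-nondegenerate CR structures of hypersurface type and flag structures on leaf spaces of Levi foliations, arXiv:2010.02770.

[T] N. Tanaka, On the pseudo-conformal geometry of hypersurfaces of the space of $n$ complex variables, *J. Math. Soc. Japan* 14 (1962), 397–429.
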